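\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Local dimensions without positivity]{Local dimensions of measures of finite type without positivity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

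\begin{abstract}
We prove that the set of local dimensions of any self-similar measure on $\mathbb R^d$ of generalized finite type is a finite union of closed intervals, in which the values at periodic points are dense. Nothing is assumed about the probabilities, the support or the loop classes. The Hausdorff and packing multifractal spectra coincide and are the maximum of finitely many concave functions. On the line, weak separation is enough if the contraction factors are, up to sign, powers of a number with no Galois conjugate of modulus one.

The conclusions fail for general self-similar measures. We give an equicontractive example, supported on $[0,1]$, with infinitely many isolated local dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Under the open set condition, the local dimensions of a self-similar measure fill a closed interval. The Hausdorff dimension of the set where the local dimension equals $\alpha$ is a concave function of $\alpha$, namely the Legendre transform of the $L^q$-spectrum; see \cite{Fa}.

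Overlaps change this picture. Hu and Lau \cite{HL} found an isolated local dimension for the third convolution power of the Cantor measure. Feng and Lau \cite{FL} showed that under the weak separation condition the classical picture survives for $q\ge0$, and for all $q$ after restriction to a suitable open set. More can be said under the finite type condition of Ngai and Wang \cite{NW}, generalized in \cite{LN}, because the measure can then be described by products of non-negative matrices along paths in a finite graph \cite{F1,F2}.

In \cite{HHM}, Hare, Hare and Matthews considered equicontractive measures of finite type on $\mathbb R$ with interval support and regular probabilities. They proved that a loop class of positive type contributes a closed interval of local dimensions, with the periodic values dense. Thus the set of all local dimensions is a finite union of intervals \emph{provided every maximal loop class is of positive type} \cite[Cor.~5.11]{HHM}. The theory was extended to other supports, probabilities and contraction factors in \cite{HHN,HHS}.

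The strongest results known to us are also on the line, and assume the finite neighbour condition, which is generalized finite type with respect to the interior of the convex hull \cite{HHR}. Hare and Rutar \cite{HR} obtained a finite union of intervals when each maximal loop class is irreducible or simple. (This is quoted without the proviso in \cite{H1}, where it is shown that the number of intervals can be arbitrarily large.) Rutar \cite{Ru} proved that the multifractal spectrum is a maximum of finitely many concave functions, under irreducibility and non-degeneracy hypotheses. He also determined the $L^q$-spectrum under a decomposability hypothesis. Both papers ask how far their hypotheses restrict the results, and Rutar asks whether the spectrum of every self-similar measure is a maximum of finitely many concave functions.

In this paper we remove all hypotheses on the loop classes. For \emph{every} self-similar measure on $\mathbb R^d$ of generalized finite type, the set of local dimensions is a finite union of closed intervals, and the values at periodic points are dense in it. The Hausdorff and packing spectra are both equal to the maximum of finitely many concave functions (Theorem \ref{main}). On the line the same holds under weak separation alone, if the contraction factors are $\pm\varrho^{k_j}$ and $\varrho$ is transcendental or has no conjugate of modulus one. In the setting of \cite{HHM} we also show that the $L^q$-spectrum exists for all real $q$ and is the Legendre transform of the multifractal spectrum (Theorem \ref{Lq}).

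We do not argue one loop class at a time. Instead we single out the loops whose matrix norm is carried, up to a small exponential error, by the entry belonging to the loop itself. That entry is supermultiplicative and the norm is submultiplicative, so such loops can be concatenated freely. The main step is to show that at any point where the local dimension exists, almost all scales are covered by loops of this kind.

Separation cannot simply be dropped. In Theorem \ref{counter} we construct a measure that meets all the assumptions of \cite{HHM} except finite type and has infinitely many isolated local dimensions. This answers Rutar's last question negatively. We have not been able to decide whether weak separation is sufficient in all cases; see Remark \ref{open}.

Section \ref{sec:term} sets out the separation conditions, and Section \ref{sec:weights} relates the measure of balls to weights of maps. In Section \ref{sec:loop} we define the intervals and the concave functions, and prove the lower bounds. The upper bounds and the main theorems are in Section \ref{sec:main}. The counterexample is in Section \ref{sec:ex}.

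\section{Terminology and examples}\label{sec:term}

\subsection{Self-similar measures}

Let $\{S_j\}_{j\in\mathcal A}$ be an iterated function system (IFS), that is, a finite family of contracting similarities of $\mathbb R^d$. Let $K$ be its attractor. Given probabilities $p_j>0$, let $\mu=\sum_jp_j\,\mu\circ S_j^{-1}$ be the self-similar measure. For $x\in K$ put
\[
m_x(t)=-\log\mu(B(x,e^{-t})),\qquad \dim\mu(x)=\lim_{t\to\infty}m_x(t)/t,
\]
when the limit exists. Balls are closed. The function $m_x$ is non-negative and non-decreasing. We write
\[
E(\alpha)=\{x\in K:\dim\mu(x)=\alpha\},\qquad D(\mu)=\{\alpha:E(\alpha)\ne\emptyset\},
\]
and give the empty set dimension $-\infty$.

\begin{notation}
For a finite word $\sigma$, let $S_\sigma$ and $p_\sigma$ be the corresponding composition and product. Let $\cS$ be the set of all maps $S_\sigma$, including the identity. The \textbf{level} of a similarity $f$ of ratio $r$ is $|f|=-\log r$. Put $\kappa=\max_j|S_j|$ and, for $t\geq 0$,
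\[
\cS_t=\{f\in\cS:t\le|f|<t+\kappa\}.
\]
Let $\Lambda_t$ be the set of words $\sigma$ with $|S_\sigma|\ge t$ that have no proper prefix with this property. Then $S_\sigma\in\cS_t$ for $\sigma\in\Lambda_t$, and
\begin{equation}\label{ss}
\mu=\sum_{\sigma\in\Lambda_t}p_\sigma\,\mu\circ S_\sigma^{-1}.
\end{equation}
By a \textbf{periodic point} we mean the fixed point of a map in $\cS\setminus\{\id\}$.
\end{notation}

\subsection{Finite type and weak finite type}

We use the following standard forms of the separation conditions; see \cite{DLN,FL,HHR}.

\begin{definition}
The IFS satisfies the \textbf{weak separation condition} if
\[
\sup_{x,t}\#\{S_\sigma:\sigma\in\Lambda_t,\ S_\sigma K\cap B(x,e^{-t})\neq\emptyset\}<\infty.
\]
It is of \textbf{generalized finite type} if there is a non-empty bounded open set $U$, with $S_jU\subseteq U$ for all $j$, such that
\[
\mathcal F=\{S_\sigma^{-1}S_\tau:\ t\ge0,\ \sigma,\tau\in\Lambda_t,\ S_\sigma U\cap S_\tau U\ne\emptyset\}
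\]
is finite.
\end{definition}

We need finiteness only for the relative positions that lead to an exact overlap. These maps were singled out by Bandt and Barnsley \cite{BB}.

\begin{definition}
Let $\cE$ be the set of similarities $u$ with $0\le|u|<\kappa$ that can be written both as $f^{-1}g$ and as $hk^{-1}$, with $f,g,h,k\in\cS$. The IFS is of \textbf{weak finite type} if it satisfies the weak separation condition and $\cE$ is finite.
\end{definition}

\begin{proposition}\label{gftc}
Generalized finite type implies weak finite type.
\end{proposition}

\begin{proof}
The distinct maps $S_\sigma$ counted in the weak separation condition send $U$ to sets of volume comparable to $e^{-dt}$, inside a ball of radius $O(e^{-t})$. No point lies in more than $\#\mathcal F$ of these sets, so their number is bounded.

Let $u=S_\sigma^{-1}S_\tau=hk^{-1}\in\cE$, so $S_\sigma h=S_\tau k$. Composing $h$ and $k$ on the right with the same map, we may assume $|h|,|k|\ge\kappa$. Put $t=|S_\sigma|+\kappa$. Words for $h$ and $k$ have prefixes $\sigma',\tau'$, of level less than $2\kappa$, with $\sigma\sigma',\tau\tau'\in\Lambda_t$. Both $S_{\sigma\sigma'}U$ and $S_{\tau\tau'}U$ contain $S_\sigma hU$. Hence $u\in S_{\sigma'}\mathcal FS_{\tau'}^{-1}$, which leaves finitely many possibilities.
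\end{proof}

The next argument is of a kind familiar from the study of representations of zero in an algebraic base, as in \cite{Fr}.

\begin{proposition}\label{arith}
Let $S_j(x)=\pm\varrho^{k_j}x+d_j$ on $\mathbb R$, with $0<\varrho<1$, $k_j\in\mathbb N$ and arbitrary real $d_j$. Suppose $\varrho$ is transcendental, or is algebraic with no conjugate of modulus one. Then $\cE$ is finite. In particular, weak separation implies weak finite type.
\end{proposition}

\begin{proof}
Put $k=\max k_j$. Each $u\in\cE$ has the form $u(x)=\pm\varrho^lx+z$ with $0\le l<k$. If $f\in\cS$ has ratio $\varrho^n$, then $f(0)=\sum_{0\le i<n}c_i\varrho^i$ with $c_i\in\{0,\pm d_j:j\in\mathcal A\}$. So the two factorizations of $u$ give two finite sums
\[
z=\sum_{i<k}c_i\varrho^i=\sum_{i\ge0}c_i'\varrho^i\qquad(i\in\mathbb Z)
\]
with coefficients in a fixed finite set. Take coordinates in a basis of the $\mathbb Q(\varrho)$-span of the $d_j$ and clear denominators. We may then assume that this finite set lies in $\mathbb Z[\varrho]$.

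Suppose $\varrho$ is transcendental. The second sum shows that $z$ is a polynomial in $\varrho$, and the first bounds its degree by a constant $n_0$. Thus $z$ is determined by $c_0',\dots,c_{n_0}'$.

Suppose $\varrho$ is algebraic, and let $v$ be a place of $\mathbb Q(\varrho)$. Estimate $|z|_v$ by the first sum if $|\varrho|_v>1$, and by the second otherwise. At archimedean places $|\varrho|_v\neq1$, so a geometric series bounds $|z|_v$. At the others the ultrametric inequality gives a bound, which is $1$ for all but finitely many $v$. Hence $z$ lies in a fixed fractional ideal and has bounded conjugates. There are finitely many such numbers.
\end{proof}

\begin{example}
The measures of finite type in \cite{HHM} are of weak finite type. So are all Bernoulli convolutions, biased or not, with contraction factor the inverse of a Pisot number \cite{NW}. Proposition \ref{arith} does not need the finite neighbour condition, which can fail for weakly separated equicontractive systems on the line \cite{H2}.
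\end{example}

\subsection{Standing assumptions}

Until the end of Section \ref{sec:main}, the IFS is of weak finite type. We fix a closed ball $B$ that contains the $e^\kappa$-neighbourhood of $K$ and satisfies $S_jB\subseteq B$ for all $j$.

\begin{lemma}\label{count}
There is a constant $N$ such that, for $0\le s\le t$, a set of diameter at most $e^{-s}\diam B$ meets $fB$ for at most $Ne^{d(t-s)}$ maps $f\in\cS_t$.
\end{lemma}

\begin{proof}
Fix $j\in\mathcal A$. For $f\in\cS_t$ there is a bounded $k$ with $fS_j^k=S_\sigma$ for some $\sigma\in\Lambda_{t+\kappa}$. The pair $(S_\sigma,k)$ determines $f$. If $fB$ meets the given set, then $S_\sigma K$ lies in a fixed ball of radius $O(e^{-s})$. Cover this ball by $O(e^{d(t-s)})$ balls of radius $e^{-t-\kappa}$ and apply weak separation.
\end{proof}

\section{Weights and local dimensions}\label{sec:weights}

\subsection{The weight of a map}

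For a similarity $f$, put
\[
P(f)=\sum_{\sigma:S_\sigma=f}p_\sigma ,
\]
so that $P(f)=0$ if $f\notin\cS$. Fix $A_0\ge1$ with $p_j\ge e^{-A_0|S_j|}$ for all $j$. A word has at most one prefix of a given level, and all words representing $f$ lie in $\Lambda_{|f|}$. Therefore
\begin{equation}\label{super}
P(fg)\ge P(f)P(g),\qquad e^{-A_0|f|}\le P(f)\le\mu(fK)\le1\quad(f\in\cS).
\end{equation}
For $x\in K$ and $t\geq0$ let
\[
\cC_t(x)=\{g\in\cS_t:x\in gB\}.
\]
This set is non-empty and has at most $N$ elements. Put $k_0=\log(2\diam B)>0$.

\begin{lemma}\label{local}
Let $x\in K$ and $0\le s\le t$.
\begin{enumerate}
\item $e^{-m_x(t)}\le N\max\{P(g):g\in\cC_t(x)\}$.
\item If $g\in\cC_t(x)$ and $v\in\cE$, then $P(gv)\le e^{-m_x(t-k_0)}$.
\item Each $g\in\cC_t(x)$ factors as $g=g'f$, with $g'\in\cC_s(x)$, $f\in\cS$ and $P(g)\le NP(g')P(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma\in\Lambda_t$ and $S_\sigma K$ meets $B(x,e^{-t})$, then $S_\sigma^{-1}x$ is within $e^\kappa$ of $K$. So $S_\sigma\in\cC_t(x)$, and (1) follows from \eqref{ss}.

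For (2), write $v=hk^{-1}$ with $h,k\in\cS$. Then $hB\subseteq B\cap vB$, so $gvB$ meets $gB$. Hence $gvK\subseteq B(x,e^{k_0-t})$, and \eqref{super} applies.

For (3), each word representing $g$ has a prefix in $\Lambda_s$, and the map of this prefix is in $\cC_s(x)$. Thus $P(g)\le\sum_{g'\in\cC_s(x)}P(g')P(g'^{-1}g)$. Take the largest term.
\end{proof}

Part (2) with $v=\id$ gives $m_x(t)\le A_0(t+k_0+\kappa)$ for $t\geq0$. In particular $D(\mu)\subseteq[0,A_0]$.

\subsection{Neighbour sets}

For $f\in\cS$ define
\[
V(f)=\{u\in\cE:fu\in\cS\}.
\]
This set contains $\id$. The numbers $P(u^{-1}fv)$ will play the part of the entries of the transition matrices of \cite{F1,HHM}.

\begin{lemma}\label{cut}
Let $f,g,h\in\cS$, $u\in V(g)$ and $v\in\cE$. Then
\[
P(u^{-1}fhv)\le\sum_{w\in V(gf)}P(u^{-1}fw)\,P(w^{-1}hv).
\]
Moreover, $V(fh)$ is determined by $V(f)$ and $h$.
\end{lemma}

\begin{proof}
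Suppose $uS_\tau=fhv$. Write $\tau=\tau'\tau''$, where $\tau'$ is the shortest prefix with $|uS_{\tau'}|\ge|f|$. Put
\[
w=f^{-1}uS_{\tau'}=hvS_{\tau''}^{-1}.
\]
Then $0\le|w|<\kappa$ and $gfw=(gu)S_{\tau'}\in\cS$. Since $v\in\cS\cS^{-1}$, also $w\in\cS\cS^{-1}$. Hence $w\in V(gf)$, and summing over $\tau$ gives the inequality.

Taking $g=u=\id$, we see that $v\in V(fh)$ implies $w^{-1}hv\in\cS$ for some $w\in V(f)$. The converse is clear from $fhv=(fw)(w^{-1}hv)$.
\end{proof}

\section{Loop semigroups and periodic points}\label{sec:loop}

\subsection{Dominant loops}

For $V\subseteq\cE$ let
\[
\cL_V=\{f\in\cS\setminus\{\id\}:V(f)=V(f^2)=V\},\qquad \|f\|_V=\sum_{u,v\in V}P(u^{-1}fv).
\]
By Lemma \ref{cut}, if $V(g)=V$ and $f\in\cL_V$, then $V(gf)=V(f^2)=V$. Hence $\cL_V$ is closed under composition; we call it a \textbf{loop semigroup}. The same lemma, with $g=f$, gives
\begin{equation}\label{sub}
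P(f)P(h)\le P(fh)\le\|fh\|_V\le\|f\|_V\|h\|_V\qquad(f,h\in\cL_V).
\end{equation}

\begin{definition}
For $\alpha\in\mathbb R$ and $\eps>0$, the set $\cD_V(\alpha,\eps)$ of \textbf{dominant loops} consists of the $f\in\cL_V$ with
\[
e^{-(\alpha+\eps)|f|}\le P(f)\qquad\text{and}\qquad\|f\|_V\le e^{-(\alpha-\eps)|f|}.
\]
Put
\begin{align*}
\varphi_V(\alpha,\eps)&=\limsup_{n\to\infty}\frac1n\log\#\{f\in\cD_V(\alpha,\eps):n\le|f|<n+1\},\\
\varphi_V(\alpha)&=\inf_{\eps>0}\varphi_V(\alpha,\eps),\qquad I_V=\{\alpha:\varphi_V(\alpha)>-\infty\}.
\end{align*}
\end{definition}

By \eqref{sub}, $\cD_V(\alpha,\eps)$ is closed under composition. So $\varphi_V(\alpha,\eps)$ is $-\infty$ if this set is empty, and lies in $[0,d]$ otherwise, by Lemma \ref{count}. From \eqref{super} we have $I_V\subseteq[0,A_0]$.

Among the balls $fB$ with $f\in\cS$ and $n\le|f|<n+1$, each meets a bounded number of the others. So if $\alpha\in I_V$ and $\eps>0$, then for infinitely many $n$ there is a set $F\subseteq\cD_V(\alpha,\eps)$ such that:
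\begin{itemize}
\item $n\le|f|<n+1$ for all $f\in F$;
\item the balls $fB$, $f\in F$, are pairwise disjoint;
\item $\#F\ge e^{(\varphi_V(\alpha)-\eps)n}$.
\end{itemize}
We call such an $F$ an \textbf{$(\alpha,\eps,n)$-family}.

\begin{proposition}\label{concave}
The function $\varphi_V$ is upper semicontinuous and concave. Hence $I_V$ is a closed bounded interval, possibly empty or a single point.
\end{proposition}

\begin{proof}
If $|\alpha'-\alpha|\le\eps$, then $\cD_V(\alpha',\eps)\subseteq\cD_V(\alpha,2\eps)$. This gives upper semicontinuity, so it is enough to check concavity at midpoints.

Let $\alpha_1,\alpha_2\in I_V$ have midpoint $\alpha$. Take $(\alpha_i,\eps,n_i)$-families $F_i$ with $n_1,n_2\ge n\ge A_0/\eps$. For $k\ge1$, compose $kn_2$ members of $F_1$ followed by $kn_1$ members of $F_2$. Different choices give disjoint images of $B$, so we obtain at least
\[
\exp\big((\varphi_V(\alpha_1)+\varphi_V(\alpha_2)-2\eps)kn_1n_2\big)
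\]
different maps. Each of the two parts of such a map has level between $kn_1n_2$ and $(1+1/n)kn_1n_2$. By \eqref{sub}, all these maps lie in $\cD_V(\alpha,2\eps)$. Letting $k\to\infty$ gives
\[
(1+1/n)\,\varphi_V(\alpha,2\eps)\ge\tfrac12\big(\varphi_V(\alpha_1)+\varphi_V(\alpha_2)\big)-\eps .
\]
Now let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Periodic points and prescribed local dimensions}

The norm $\|\cdot\|_V$ ignores nearby maps that never overlap exactly, although these contribute to the measure of balls. To control them we use the maximal neighbour argument of Feng and Lau \cite{FL}, applied inside $\cL_V$.

\begin{lemma}\label{sync}
If $\cL_V\ne\emptyset$, there is $\omega\in\cL_V$ such that for all $g\in\cL_V$ and $x\in g\omega K$,
\[
e^{-m_x(|g\omega|)}\le N\|g\|_V,\qquad e^{-m_x(|g\omega|-k_0)}\ge P(g)P(\omega).
\]
\end{lemma}

\begin{proof}
For $f\in\cS$ let $\cN(f)=\{f^{-1}h:h\in\cS_{|f|},\ hB\cap fB\neq\emptyset\}$. Then $\#\cN(f)\le N$, and $\cN(f)\subseteq\cN(gf)$ for all $g\in\cS$. Choose $\omega\in\cL_V$ with $\#\cN(\omega)$ maximal. Then $\cN(g\omega)=\cN(\omega)$ for every $g\in\cL_V$.

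Let $h\in\cC_{|g\omega|}(x)$. Then $(g\omega)^{-1}h\in\cN(\omega)$, so $h=gh'$ with $h'\in\cS$. By Lemma \ref{cut},
\[
P(h)\le\sum_{w\in V}P(gw)P(w^{-1}h')\le\|g\|_V .
\]
The two inequalities now follow from Lemma \ref{local}(1) and (2).
\end{proof}

\begin{proposition}\label{periodic}
Let $\omega$ be as in Lemma \ref{sync}, let $g\in\cL_V$, and let $x$ be the fixed point of $h=g\omega$. Then
\[
\dim\mu(x)=-\lim_{k\to\infty}\frac{\log\|h^k\|_V}{k|h|}.
\]
Every $\alpha\in I_V$ is a limit of such local dimensions.
\end{proposition}

\begin{proof}
The limit exists by \eqref{sub}. Put $t=(k+1)|h|$. Since $x\in(h^kg)\omega K$, Lemma \ref{sync} gives $m_x(t)\ge-\log\|h^k\|_V-O(1)$. For $u,v\in V$ we have $P(hu)>0$ and, by Lemma \ref{local}(2),
\[
P(hu)P(u^{-1}h^kv)\le P(h^{k+1}v)\le e^{-m_x(t-k_0)}.
\]
Thus $m_x(t-k_0)\le-\log\|h^k\|_V+O(1)$. The formula follows because $m_x$ is monotone.

If $g\in\cD_V(\alpha,\eps)$ has large level, then $h\in\cD_V(\alpha,2\eps)$. The same is then true of every $h^k$, so $|\dim\mu(x)-\alpha|\le2\eps$.
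\end{proof}

The lower bound for the spectrum comes from a Moran construction, as in \cite{F2,FL}.

\begin{proposition}\label{lower}
If $\alpha\in I_V$, then $\dim_HE(\alpha)\ge\varphi_V(\alpha)$. In particular $\alpha\in D(\mu)$.
\end{proposition}

\begin{proof}
Choose $(\alpha,\eps_j,n_j)$-families $F_j$ with $\eps_j\to0$ and $n_j\to\infty$. By repeating each family often enough, we can arrange that $T_k=n_1+\dots+n_k$ satisfies $T_{k+1}/T_k\to1$. Note that $k=o(T_k)$. Let
\[
Y=\bigcap_{k\ge1}\ \bigcup_{f_j\in F_j}f_1\omega f_2\omega\cdots f_k\omega K .
\]
Suppose $x\in Y$ lies in $g\omega K$, where $g=f_1\omega\cdots\omega f_k\in\cL_V$. Then $|g\omega|=T_k+O(k)$. By \eqref{sub}, both $-\log P(g)$ and $-\log\|g\|_V$ equal $\alpha T_k+o(T_k)$. Lemma \ref{sync} and the monotonicity of $m_x$ give $\dim\mu(x)=\alpha$.

Let $\nu$ be the measure on $Y$ obtained by choosing the $f_j$ independently and uniformly. The balls $f_1\omega\cdots f_k\omega B$ are pairwise disjoint and have radii $e^{-T_k+O(k)}$. By comparing volumes, a ball of radius $e^{-T_k}$ meets at most $e^{O(k)}$ of them. Its $\nu$-measure is therefore at most
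\[
e^{O(k)}\prod_{j\le k}(\#F_j)^{-1}\le e^{-\varphi_V(\alpha)T_k+o(T_k)}.
\]
As $T_{k+1}/T_k\to1$, the mass distribution principle gives $\dim_HY\ge\varphi_V(\alpha)$.
\end{proof}

\section{Local dimensions of measures of weak finite type}\label{sec:main}

\subsection{Most scales are covered by dominant loops}

The next proposition takes the place of positivity. Its proof has two parts. A pigeonhole argument over scales produces a chain of nested maps, each carrying nearly the full local mass. Ramsey's theorem then finds a loop in this chain, much as one finds idempotent factors in a finite semigroup.

\begin{proposition}\label{decomp}
Let $0<\eps<1$ and $A\ge A_0$. There are $\delta>0$ and $T_0$ with the following property. Suppose $T\ge T_0$, $x\in K$ and
\begin{equation}\label{H}
m_x(t)-m_x(s)\le A(t-s)+\delta T\qquad(0\le s\le t\le T).
\end{equation}
Then there are integers $0\le s_1<t_1\le s_2<\dots<t_k\le T$ and maps $g_i\in\cC_{s_i}(x)$, $f_i\in\cS$, with $g_if_i\in\cC_{t_i}(x)$, such that
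\begin{enumerate}
\item $t_i-s_i\ge\delta T$ for each $i$, and $\sum_i(t_i-s_i)\ge(1-\eps)T$;
\item $f_i\in\cD_{V_i}(\beta_i,\eps)$ for some $V_i\subseteq\cE$, where
\[
\beta_i=\frac{m_x(t_i)-m_x(s_i)}{t_i-s_i}\in[0,A+1].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Ramsey's theorem there is $R$ such that every colouring of the pairs from $\{1,\dots,R\}$ by subsets of $\cE$ has a monochromatic triangle. Choose integers
\[
M\ge2+9A/\eps,\qquad\Theta\ge AM^R+3,\qquad J\ge8RN/\eps .
\]
Put $\delta=\eps/(16M^R\Theta^J)$ and $L=\lceil\delta T\rceil$. Take $T_0\ge1$ so large that, for $T\geq T_0$,
\[
\kappa+Ak_0+R\log N+2\log\#\cE\le L\le2\delta T .
\]
Write $m=m_x$ and $\cC_t=\cC_t(x)$. Define the \emph{deficit} of $g\in\cC_t$ to be
\[
\Delta_t(g)=-\log P(g)-m(t).
\]
By Lemma \ref{local}(1), some $g\in\cC_t$ has deficit at most $L$. By Lemma \ref{local}(2) and \eqref{H},
\begin{equation}\label{ceiling}
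-\log P(gv)\ge m(t)-2L\qquad(g\in\cC_t,\ v\in\cE,\ L\le t\le T).
\end{equation}

\emph{Step 1: a gap in the deficits.} Call an integer $t\in[0,T]$ $j$-bad if some $g\in\cC_t$ has $\Theta^jL<\Delta_t(g)\le\Theta^{j+1}L$. Each $t$ is $j$-bad for at most $N$ values of $j$. So for some $0\le j<J$ there are at most $2NT/J$ integers that are $j$-bad. Fix this $j$ and put $\ell=\Theta^jL$.

For an integer $t\in[0,T)$, put $z_a=t+M^a\ell$ for $1\le a\le R$. Call $t$ \emph{regular} if $z_R\le T$ and no $z_a$ is $j$-bad. The number of integers in $[0,T)$ that are not regular is at most
\[
M^R\ell+2RNT/J\le\eps T/2 .
\]

\emph{Step 2: a chain with small deficits.} Let $t$ be regular, and choose $G_R\in\cC_{z_R}$ with deficit at most $\ell$. Working backwards with Lemma \ref{local}(3), choose $G_a\in\cC_{z_a}$ such that
\[
G_a^{-1}G_{a+1}\in\cS,\qquad P(G_{a+1})\le NP(G_a)P(G_a^{-1}G_{a+1}).
\]
If $G_{a+1}$ has deficit at most $\ell$, then by \eqref{H}
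\[
\Delta_{z_a}(G_a)\le\ell+\log N+m(z_{a+1})-m(z_a)\le(AM^R+3)\ell\le\Theta\ell .
\]
Since $z_a$ is not $j$-bad, this deficit is in fact at most $\ell$. By induction, every $G_a$ has deficit at most $\ell$. Also, for $a<b$ the map $G_{ab}=G_a^{-1}G_b$ is in $\cS$, and \eqref{super} gives
\begin{equation}\label{chain}
P(G_b)\le N^RP(G_a)P(G_{ab}).
\end{equation}

\emph{Step 3: a dominant loop.} Choose $a<b<c$ so that $h=G_{ab}$, $f=G_{bc}$ and $hf=G_{ac}$ have the same neighbour set $V$. Put
\[
y=z_b-t,\qquad n=z_c-z_b,\qquad\beta=(m(z_c)-m(z_b))/n .
\]
Then $L\le\ell\le y$ and $n\ge(M-1)y$, and \eqref{H} gives $0\le\beta\le A+1$. The level of $f$ differs from $n$ by less than $\kappa\le y$, so $f\ne\id$. Since $V(f)=V(h)$, Lemma \ref{cut} gives $V(f^2)=V(hf)=V$. Thus $f\in\cL_V$.

By \eqref{chain} and \eqref{ceiling},
\[
-\log P(f)\le(m(z_c)+\ell)-(m(z_b)-2L)+R\log N\le\beta n+4y .
\]
Now let $u,v\in V$. Then $hu\in\cS$ and $|hu|\le z_b-z_a+2\kappa\le3y$. From $G_cv=G_a(hu)(u^{-1}fv)$ we get
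\[
P(G_cv)\ge P(G_a)\,e^{-3Ay}\,P(u^{-1}fv).
\]
Using \eqref{ceiling} and $m(z_a)\le m(z_b)$, we obtain
\[
-\log P(u^{-1}fv)\ge(m(z_c)-2L)-(m(z_a)+\ell)-3Ay\ge\beta n-(3+3A)y .
\]
Summing over $u,v$ gives $-\log\|f\|_V\ge\beta n-(4+3A)y$. Replacing $\beta n$ by $\beta|f|$ costs at most $(A+1)y$. So in both estimates the total error is at most
\[
9Ay\le\eps(M-2)y\le\eps|f| .
\]
Hence $f\in\cD_V(\beta,\eps)$.

\emph{Step 4: covering $[0,T]$.} Start at $t=0$ and repeat the following while $t<T$. If $t$ is not regular, move to $t+1$. If $t$ is regular, record the interval $[z_b,z_c]$ and the maps $G_b,f$ from Step 3, and move to $z_c$. Each recorded interval has length $n\ge\delta T$, and is preceded by a skipped interval of length $y\le\eps n/2$. The moves of the first kind have total length at most $\eps T/2$. So the recorded intervals have total length at least $(1-\eps)T$.
\end{proof}

Note that $k\le1/\delta$. So the number of possible sequences $(s_i,t_i)$ is bounded by a polynomial in $T$.

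\begin{lemma}\label{cover}
Fix the integers $s_i,t_i$ and the maps $f_i$. The points $x$ for which Proposition \ref{decomp} holds with these data are covered by at most $N^{k+1}e^{d\eps T}$ balls $gB$ with $g\in\cS_T$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{count} repeatedly. There are at most $Ne^{ds_1}$ choices of $g_1$. The balls $g_if_iB$ and $g_{i+1}B$ both contain $x$, so for given $g_i$ there are at most $Ne^{d(s_{i+1}-t_i)}$ choices of $g_{i+1}$. Likewise, for given $g_k$ there are at most $Ne^{d(T-t_k)}$ choices of $g\in\cC_T(x)$. Multiply these bounds.
\end{proof}

\subsection{The set of local dimensions is a finite union of intervals}

Put $\Phi=\max_{V\subseteq\cE}\varphi_V$.

\begin{theorem}\label{main}
Let $\mu$ be a self-similar measure on $\mathbb R^d$ whose IFS is of weak finite type. Then:
\begin{enumerate}
\item $D(\mu)=\bigcup_{V\subseteq\cE}I_V$, a union of at most $2^{\#\cE}$ closed bounded intervals;
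\item the local dimensions at periodic points are dense in $D(\mu)$;
\item for every $\alpha\in\mathbb R$,
\[
\dim_HE(\alpha)=\dim_PE(\alpha)=\Phi(\alpha),
\]
the maximum of the finitely many concave functions $\varphi_V$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{concave}, \ref{periodic} and \ref{lower}, it remains to show that if $\alpha\in D(\mu)$, then $\Phi(\alpha)\ge0$ and $\dim_PE(\alpha)\le\Phi(\alpha)$.

Fix $0<\eps<1$ and let $\delta$ be given by Proposition \ref{decomp} with $A=A_0$. The set $E(\alpha)$ is the union of the sets
\[
E_n=\{x\in E(\alpha):|m_x(t)-\alpha t|\le\eps\delta T/2\text{ whenever }T\ge n,\ 0\le t\le T\}.
\]
Let $x\in E_n$ and let $T$ be large. Then \eqref{H} holds, because $\alpha\le A_0$. Also $|\beta_i-\alpha|\le\eps$, so $f_i\in\cD_{V_i}(\alpha,2\eps)$. In particular
\[
\psi:=\max_V\varphi_V(\alpha,2\eps)\ge0 .
\]
The level of $f_i$ is within $\kappa$ of $t_i-s_i\ge\delta T$. So for given $s_i,t_i$ and large $T$ there are at most $e^{(\psi+\eps)(t_i-s_i)}$ choices of $f_i$. By Lemma \ref{cover}, $E_n$ is covered by at most
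\[
e^{(\psi+\eps+d\eps)T+o(T)}
\]
balls of radius $O(e^{-T})$. Hence every $E_n$ has upper box dimension at most $\psi+(d+1)\eps$, and the same bound holds for $\dim_PE(\alpha)$. There are finitely many $V$, so $\psi\to\Phi(\alpha)$ as $\eps\to0$.
\end{proof}

Propositions \ref{gftc} and \ref{arith} now give the results stated in the introduction.

\begin{corollary}
The conclusions of Theorem \ref{main} hold, for every choice of probabilities, in each of the following cases:
\begin{enumerate}
\item the IFS is of generalized finite type in $\mathbb R^d$;
\item the IFS is weakly separated on $\mathbb R$ and its contraction factors are $\pm\varrho^{k_j}$, where $\varrho$ is transcendental or has no conjugate of modulus one.
\end{enumerate}
In particular they hold for all Pisot Bernoulli convolutions, with any bias.
\end{corollary}

\begin{remark}\label{open}
We do not know whether Theorem \ref{main} holds for every weakly separated IFS. A counterexample would have $\cE$ infinite, so it would not be of generalized finite type for any open set. For equicontractive systems on the line, only algebraic $\varrho$ with a conjugate of modulus one are left open. Note also that the intervals $I_V$ are not indexed by the loop classes of \cite{HHM}. We make no claim about the local dimensions within a single non-positive loop class.
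\end{remark}

\subsection{The $L^q$-spectrum}

For $q\in\mathbb R$ let $Z_q(r)=\sup\sum_i\mu(B(x_i,r))^q$, where the supremum is over families of disjoint balls centred in $K$. The $L^q$-spectrum is
\[
\tau(q)=\liminf_{r\to0}\frac{\log Z_q(r)}{\log r}.
\]
We assume that for some $A$, uniformly in $x\in K$,
\begin{equation}\label{nodrop}
m_x(t)-m_x(s)\le A(t-s)+o(T)\qquad(0\le s\le t\le T).
\end{equation}

This holds under the standard technical assumptions of \cite{HHM}. These are: the IFS is equicontractive of finite type with ratio $\varrho>0$, $K=[0,1]$, and the leftmost and rightmost maps both have the minimal probability $p_0$. Indeed, the proof of \cite[Cor.~3.7]{HHM} shows that $\mu(B(x,\varrho^n))$ agrees with $p_0^nP_n(\Delta_n(x))$ up to a factor polynomial in $n$, uniformly in $x$. Here $P_n(\Delta_n(x))$ is the norm of a product of transition matrices, and it is non-decreasing in $n$ by \cite[Lemma 3.12]{HHM}.

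\begin{theorem}\label{Lq}
Suppose the IFS is of weak finite type and \eqref{nodrop} holds. Then for every real $q$ the limit defining $\tau(q)$ exists, and
\[
\tau(q)=\min_{\alpha\in D(\mu)}\big(q\alpha-\dim_HE(\alpha)\big).
\]
Consequently the multifractal formalism, $\dim_HE(\alpha)=\inf_q(q\alpha-\tau(q))$ for all $\alpha$, holds if and only if $\alpha\mapsto\dim_HE(\alpha)$ is concave.
\end{theorem}

\begin{proof}
We may assume $A\ge A_0$. Let $\tau_0=\min_\alpha(q\alpha-\Phi(\alpha))$, which is attained by upper semicontinuity. Fix $0<\gamma<1$. Implied constants below do not depend on $\gamma$, and $T$ is large.

Let $\alpha$ attain the minimum. For some $n$, the set of $x\in E(\alpha)$ with $|m_x(t)-\alpha t|\le\gamma t$ for all $t\ge n$ has Hausdorff dimension greater than $\Phi(\alpha)-\gamma$. The same is then true of its lower box dimension. Packing this set gives $Z_q(e^{-T})\ge e^{-\tau_0T-O(\gamma T)}$.

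For the reverse inequality, use compactness to cover $[0,A+1]$ by finitely many intervals $(\alpha_l-\eps_l,\alpha_l+\eps_l)$ with $\eps_l\le\gamma$ and
\[
\varphi_V(\alpha_l,2\eps_l)\le q\alpha_l-\tau_0+\gamma\qquad\text{for all }V.
\]
Apply Proposition \ref{decomp}, with $\eps=\min\eps_l$, to each centre $x$ of a packing by balls of radius $e^{-T}$. Choose $l_i$ with $|\beta_i-\alpha_{l_i}|<\eps_{l_i}$, so that $f_i\in\cD_{V_i}(\alpha_{l_i},2\eps_{l_i})$. Put $n_i=t_i-s_i$. Applying \eqref{nodrop} to the at most $1+1/\delta$ uncovered intervals gives
\[
m_x(T)=\sum_i\alpha_{l_i}n_i+O(\gamma T).
\]
There are polynomially many choices of $(s_i,t_i,l_i)$. For each of them, Lemma \ref{cover} bounds the number of centres by
\[
\exp\Big(\sum_i(q\alpha_{l_i}-\tau_0)n_i+O(\gamma T)\Big),
\]
since a ball $gB$ with $g\in\cS_T$ contains a bounded number of centres. Hence $Z_q(e^{-T})\le e^{-\tau_0T+O(\gamma T)}$. Let $\gamma\to0$.

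The last assertion follows because the double Legendre transform of $\Phi$ is its least upper semicontinuous concave majorant.
\end{proof}

\section{A measure with infinitely many isolated local dimensions}\label{sec:ex}

As in \cite{H1}, we give small probabilities to a few maps and cover most of $[0,1]$ by maps of large probability. We choose the uncovered part so that the orbits staying in it form a Thue--Morse exclusion set.

\subsection{A set of sequences}

Let $\theta$ be the substitution $0\mapsto01$, $1\mapsto10$, with fixed points $\xi=01101001\cdots$ and $\zeta=10010110\cdots$. Let $X$ be the set of $s\in\{0,1\}^{\mathbb N}$ such that no tail of $s$, including $s$ itself, lies strictly between $\xi$ and $\zeta$ in the lexicographic order. Let $\lambda(s)$ be the density of $\{k:s_{2k-1}=s_{2k}\}$. The structure of $X$ is well known from the theory of unique expansions \cite{GS}; we prove what we need.

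\begin{lemma}\label{TM}
The density $\lambda(s)$ exists for all $s\in X$, and its set of values is
\[
\Gamma=\{\tfrac23\}\cup\{\tfrac23(1-(-\tfrac12)^n):n\ge0\}.
\]
\end{lemma}

\begin{proof}
The map $\theta$ is strictly increasing and fixes $\xi$ and $\zeta$. A tail of $\theta(s)$ obtained by deleting an odd number of letters begins with $001$, $010$, $101$ or $110$, so it is not between $\xi$ and $\zeta$. Hence $\theta(s)\in X$ if and only if $s\in X$.

We claim that if $s\in X$ is not eventually constant, then it has a tail $\theta(s')$. If neither $011$ nor $100$ occurs in $s$, then $s$ eventually alternates and the claim holds. Otherwise, by symmetry, some tail begins with $011$, and therefore with $0110$. Cut this tail into blocks of length two, and suppose some block is $00$ or $11$. Both $01$ and $10$ occur before the first such block, so by symmetry we may take it to be $11$. Going back to the last block $01$, we find a tail beginning with $01(10)^j11$ for some $j\ge0$. This tail lies strictly between $\xi$ and $\zeta$, a contradiction. The claim follows.

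Let $\eta(s)$ be the density of $\{k:s_k=s_{k+1}\}$. If $s$ has a tail $\theta(s')$, then $\eta(s)=(1-\eta(s'))/2$. The same identity holds for upper and lower densities, with their roles exchanged. In that tail all pairs of equal neighbours start at positions of the same parity, so $\lambda(s)$ is $0$ or $2\eta(s)$.

An eventually constant $s$ has $\eta(s)=\lambda(s)=1$. For any other $s\in X$, apply the claim repeatedly. If we reach an eventually constant sequence after $n\ge1$ steps, then $\eta(s)=\frac13+\frac23(-\frac12)^n$. If we never do, then $\eta(s)=\frac13$. Thus $\lambda(s)\in\Gamma$.

Finally, $X$ is closed and shift invariant, and it contains $\theta^n(0^\infty)$ and hence $\xi$. Deleting the first letter of these sequences gives all the values in $\Gamma$.
\end{proof}

\subsection{The measure}

\begin{theorem}\label{counter}
There is a self-similar measure $\mu$ with support $[0,1]$, generated by maps $x\mapsto x/20+d_j$, in which the leftmost and rightmost maps both have the minimal probability, such that
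\[
D(\mu)\cap(2,\infty)=3+\Gamma .
\]
In particular $D(\mu)$ has infinitely many isolated points, and $\alpha\mapsto\dim_HE(\alpha)$ is not the maximum of finitely many concave functions.
\end{theorem}

\begin{proof}
Put $\varrho=1/20$ and $L_{ij}(x)=\varrho x+(1+2i+j)/5$ for $i,j\in\{0,1\}$. The map $\pi(s)=\lim_nL_{s_1s_2}\cdots L_{s_{2n-1}s_{2n}}(0)$ is strictly increasing, with values in $[1/5,17/20]$. Define
\begin{align*}
W_{00}&=[\pi(0^\infty),\pi(0\xi)],&W_{01}&=[\pi(0\zeta),\pi(\xi)],\\
W_{10}&=[\pi(\zeta),\pi(1\xi)],&W_{11}&=[\pi(1\zeta),\pi(1^\infty)].
\end{align*}
Then $W_{ij}\subseteq L_{ij}[1/5,17/20]$. Moreover, $\pi(s)$ lies in $W=\bigcup W_{ij}$ if and only if neither $s$ nor $s_2s_3\cdots$ is strictly between $\xi$ and $\zeta$.

The closure of $[0,1]\setminus W$ consists of five intervals $[a,b]$, each of length at least $3/20$. For each of them take the maps $\varrho x+c$, where $c$ runs from $a$ to $b-\varrho$ inclusive in the fewest possible equal steps of size at most $1/400$. There are at most $310$ of these \emph{covering maps}. Together with the $L_{ij}$ they form an IFS with attractor $[0,1]$.

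Give probability $\varrho^4$ to $\varrho x$, $\varrho x+1-\varrho$, $L_{00}$ and $L_{11}$. Give probability $\varrho^3$ to $L_{01}$ and $L_{10}$. The other maps share the remaining mass equally, so each has probability greater than $\varrho^2$. For small $r$ we have $\mu[0,r]=\varrho^4\mu[0,r/\varrho]$, and similarly at $1$. So $\mu[0,r]$ and $\mu[1-r,1]$ are comparable to $r^4$, and $\dim\mu(0)=\dim\mu(1)=4\in3+\Gamma$.

Let $G$ be the set of points of $[0,1]$ with upper local dimension at most $2$. Every map of the IFS sends $G$ into $G$. Let $J=[1/20,1/10]$. The images of $J$ under the covering maps of $[a,b]$ cover $[a+1/400,b-\varrho]$. For the leftmost interval this set contains $J$, and $\varrho J$ is disjoint from $J$. So each point of $J$ is the image of a point of $J$ under a map of probability at least $\varrho^2$. Iterating gives $\mu(B(x,\varrho^n))\ge\varrho^{2n}$ on $J$, so $J\subseteq G$.

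It follows that $[1/400,1/10]\subseteq G$. Applying $x\mapsto\varrho x$ repeatedly gives $(0,1/10]\subseteq G$. In the same way $[9/10,1)\subseteq G$. The images of these two intervals under the covering maps of $[a,b]$ cover $(a,b-\varrho]\cup[a+\varrho,b)=(a,b)$. Hence $(0,1)\setminus W\subseteq G$.

Now suppose $x\in(0,1)\setminus G$. Then $x\in W_{ij}$ for some $i,j$, and $L_{ij}^{-1}x$ is again in $(0,1)\setminus G$. Repeating this shows that $x=\pi(s)$ with $s\in X$.

Conversely, let $s\in X$ and put $a_n(s)=\mu(B(\pi(s),\varrho^n))$, so $a_0(s)=1$. The point $\pi(s)\in W_{s_1s_2}$ is not in the interior of $S[0,1]$ for any map $S\ne L_{s_1s_2}$ of the IFS. For such $S$, the set $S^{-1}B(\pi(s),\varrho^n)\cap[0,1]$ lies within $\varrho^{n-1}$ of $\{0,1\}$. Writing $p_{ij}$ for the probability of $L_{ij}$, we obtain
\[
0\le a_n(s)-p_{s_1s_2}\,a_{n-1}(s_3s_4\cdots)\le C\varrho^{4n}
\]
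for a constant $C$. As every $p_{ij}\ge\varrho^4$, induction gives
\[
\prod_{k=1}^np_{s_{2k-1}s_{2k}}\le a_n(s)\le(1+Cn)\prod_{k=1}^np_{s_{2k-1}s_{2k}} .
\]
Thus $\dim\mu(\pi(s))=3+\lambda(s)$, and Lemma \ref{TM} gives the formula for $D(\mu)\cap(2,\infty)$. The last assertion follows because a concave function is finite on an interval.
\end{proof}

\begin{remark}
For this IFS the set $\cE$ is finite, by Proposition \ref{arith}. So weak separation cannot be omitted from the hypotheses of Theorem \ref{main}. The product of $\mu$ with Lebesgue measure on $[0,1]$ is self-similar in the plane, and its level sets for $\alpha\in4+\Gamma$ have dimension at least one. For that measure the last assertion of Theorem \ref{counter} remains true if the empty set is given dimension $0$.
\end{remark}

\end{document}
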